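\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\Ded}{\operatorname{Ded}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\uh}{\hat{u}}
\newcommand{\ks}{\kappa_{*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}{Open Question}
\numberwithin{equation}{section}

\begin{document}

\title{Linear Orderings and the Powerset: Two Completions Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many times one must pass from a linear ordering to its completion in order to get from $\kappa$ to $2^\kappa$. The answer is two.

Write $D(\kappa,\lambda)$ if some linear ordering of size $\lambda$ has a dense subset of size $\kappa$, and let $\Ded(\kappa)$ be the supremum of these $\lambda$. Mitchell showed that $\Ded(\kappa)<2^\kappa$ is consistent. Chernikov and Shelah proved that the fourth iterate of $\Ded$ at $\kappa$ is at least $2^\kappa$.

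We prove two theorems in ZFC. 1) If $\lambda\ge\Ded(\kappa)$, then $D(\lambda,\lambda^\kappa)$ holds and $\lambda^\kappa=\cf([\lambda]^{\le\kappa},\subseteq)$ (theorem \ref{main}). In particular, $2^\kappa$ is given by an exact formula in terms of $\Ded(\kappa)$. 2) For every $\kappa$ there is some $\nu$ with $D(\kappa,\nu)$ and $D(\nu,2^\kappa)$, so $2^\kappa\le\Ded(\Ded(\kappa))$ (theorem \ref{twosteps}). Both results are optimal.

As a consequence, if there is no inner model with a measurable cardinal, then $2^\kappa$ is either $\Ded(\kappa)$ or its successor, and $\Ded(\kappa)<\Ded(\kappa)^{\aleph_0}$ is possible only when $\kappa$ has countable cofinality (theorem \ref{values}). So a positive answer to the question of Chernikov, Kaplan and Shelah, whether $\Ded(\kappa)<\Ded(\kappa)^{\aleph_0}<2^\kappa$ is consistent, requires large cardinals.
\end{abstract}

\maketitle

\section{Structure of the paper}

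Greek letters $\kappa,\lambda,\mu,\nu,\rho,\sigma,\theta$ denote infinite cardinals. We work in ZFC unless a further hypothesis is stated.

In \cite{Souldatos}, Souldatos characterizes certain powers $\lambda^\kappa$ by Scott sentences. His method is to present $\lambda^\kappa$ as the size of the completion of a linear ordering of size $\lambda$. The ordering comes from a theorem of Baumgartner, which applies when $\kappa$ is the least cardinal with $\lambda^\kappa>\lambda$, and the main theorem of \cite{Souldatos} inherits this hypothesis.

Behind the method lies an older question: \emph{which powers can be reached by completing linear orderings?} Standard cardinal arithmetic shows that $\lambda^\kappa$ can be reached from $\lambda$ when $\lambda\ge2^\kappa$. Mitchell \cite{Mitchell} showed that this can fail for $\lambda=\kappa$. We locate the threshold.

\begin{theorem}\label{main}
Assume $\lambda\ge\Ded(\kappa)$. Then:
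\begin{enumerate}
\item $D(\lambda,\lambda^\kappa,\theta)$ holds for some regular $\theta\le\kappa$. In particular, some linear ordering of size $\lambda^\kappa$ has a dense subset of size $\lambda$.
\item $\lambda^\kappa=\cf([\lambda]^{\le\kappa},\subseteq)$.
\end{enumerate}
Hence, for every $\kappa$,
\[2^\kappa=\cf\bigl([\Ded(\kappa)]^{\le\kappa},\subseteq\bigr).\]
\end{theorem}

\begin{theorem}\label{twosteps}
For every $\kappa$ there is a cardinal $\nu$ such that $D(\kappa,\nu)$ and $D(\nu,2^\kappa)$. Hence
\[2^\kappa\le\Ded(\Ded(\kappa)).\]
\end{theorem}

To our knowledge, the best earlier bound is the theorem of Chernikov and Shelah \cite{CS}, which uses four iterations of $\Ded$.

Sections \ref{orderings} and \ref{covering} collect what we need about linear orderings and covering numbers. Section \ref{closed} contains the main construction and treats the case $\lambda^{\aleph_0}=\lambda$. Section \ref{general} removes that restriction and proves the two theorems above. In section \ref{valuessection} we describe the values of $\Ded$ in the absence of large cardinals, and we check that theorems \ref{main} and \ref{twosteps} cannot be improved.

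We do not decide whether $\Ded(\kappa)<\Ded(\kappa)^{\aleph_0}<2^\kappa$ is consistent relative to large cardinals. We prove only that large cardinals are necessary.

\section{Dense linear orderings}\label{orderings}

The notation is that of \cite{Baumgartner} and \cite{Souldatos}. A \emph{branch} of a tree is a maximal chain. It is \emph{cofinal} if it meets every level.

\begin{df}
Let $\kappa\le\lambda$. We write $D(\kappa,\lambda)$ if there is a linear ordering of size $\lambda$ with a dense subset of size $\kappa$, and we let
\[\Ded(\kappa)=\sup\{\lambda\mid D(\kappa,\lambda)\}.\]
For regular $\theta\le\kappa$, we write $D(\kappa,\lambda,\theta)$ if there is a tree of height $\theta$ with at most $\kappa$ nodes and at least $\lambda$ cofinal branches.
\end{df}

By \cite{Baumgartner}, $D(\kappa,\lambda,\theta)$ is equivalent to the existence of a witness to $D(\kappa,\lambda)$ of character $\theta$. We will use only the formulation in terms of trees, together with the next theorem.

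\begin{theorem}[Baumgartner \cite{Baumgartner}]\label{trees}
For $\kappa\le\lambda$, $D(\kappa,\lambda)$ holds iff there is a tree with at most $\kappa$ nodes and at least $\lambda$ branches.
\end{theorem}

\textbf{Notation:} We let $\ks=(\kappa^+)^{\aleph_0}$, which equals $\kappa^+\cdot\kappa^{\aleph_0}$.

\begin{observation}\label{basicded}\leavevmode
\begin{itemize}
\item[(a)] $D(\kappa,\lambda)$ holds whenever $\kappa\le\lambda<\Ded(\kappa)$. It also holds for $\lambda=\Ded(\kappa)$ if this cardinal has cofinality at most $\kappa$.
\item[(b)] $D(\kappa,\ks)$ holds, and so $\ks\le\Ded(\kappa)\le2^\kappa$.
\end{itemize}
For the second part of (a), take a disjoint union of at most $\kappa$ trees. For (b), use the trees ${}^{<\omega}\kappa$ and ${}^{<\theta}2$, where $\theta$ is least with $2^\theta>\kappa$.
\end{observation}

Three earlier results set the stage.
\begin{itemize}
\item Mitchell \cite{Mitchell} proved that $\Ded(\aleph_1)<2^{\aleph_1}$ is consistent.
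\item Keisler \cite{Keisler} showed that the function counting types over models of size $\kappa$, for a countable complete unstable theory, is one of $\Ded(\kappa)$, $\Ded(\kappa)^{\aleph_0}$ and $2^\kappa$. Chernikov, Kaplan and Shelah \cite{CKS} separated the first two. In their model
\[\Ded(\aleph_\omega)=\aleph_{\omega+\omega}<\Ded(\aleph_\omega)^{\aleph_0}=2^{\aleph_\omega}.\]
This left open whether all three can differ at a single $\kappa$.
\item Chernikov and Shelah \cite{CS} proved, using pcf theory, that
\[2^\kappa\le\Ded(\Ded(\Ded(\Ded(\kappa)))).\]
\end{itemize}

We follow \cite{CS} in bringing pcf theory to the problem. We also use two older devices. One is Baumgartner's way of counting branches through small subtrees. The other is the use of countable products and ultraproducts of trees, which is familiar from the study of $\Ded(\kappa)^{\aleph_0}$ (see \cite{Keisler} and \cite{CKS}).

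\section{Covering numbers}\label{covering}

From now on $\kappa$ is fixed, and the functions below depend on it.

\begin{df}
Let $\lambda>\kappa$.
\begin{itemize}
\item $u(\lambda)=\cf([\lambda]^{\le\kappa},\subseteq)$ is the least size of a family $P\subseteq[\lambda]^{\le\kappa}$ such that every set in $[\lambda]^{\le\kappa}$ is contained in a member of $P$. We call such a family \emph{cofinal}.
\item $c(\lambda)$ is the least size of a family $P\subseteq[\lambda]^{\le\kappa}$ such that every set in $[\lambda]^{\le\kappa}$ is contained in the union of countably many members of $P$.
\item $\uh(\lambda)=u(\lambda)^{\aleph_0}$.
\end{itemize}
\end{df}

All three functions are non-decreasing.

\begin{lemma}\label{basiccov}
Let $\lambda>\kappa$, and let $s=\sup\{u(\rho)\mid\kappa<\rho<\lambda\}$.
\begin{itemize}
\item[(a)] $\lambda\le c(\lambda)\le u(\lambda)\le c(\lambda)^{\aleph_0}=\uh(\lambda)\le\lambda^\kappa\le u(\lambda)\cdot2^\kappa$.
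\item[(b)] If $\cf(\lambda)>\kappa$, then $u(\lambda)\le\lambda+s$.
\item[(c)] If $\cf(\lambda)=\omega$, then $u(\lambda)\le s^{\aleph_0}$.
\item[(d)] $u(\lambda^{\aleph_0})\le u(\lambda)\cdot u(\ks)$.
\end{itemize}
\begin{proof}
(a) A family witnessing $c(\lambda)$ has union $\lambda$, and its closure under countable unions is cofinal. For the last inequality, note that every function from $\kappa$ to $\lambda$ has its range inside some member of a given cofinal family.

(b) Every set in $[\lambda]^{\le\kappa}$ is bounded in $\lambda$. So we can take the union of cofinal families for the ordinals $\alpha<\lambda$.

(c) Write $\lambda=\sup_n\rho_n$ with $\kappa<\rho_n<\lambda$, and let $P_n$ be cofinal in $[\rho_n]^{\le\kappa}$ and of size at most $s$. The sets $\bigcup_nA_n$ with $A_n\in P_n$ form a cofinal family.

(d) Let $P$ be cofinal in $[\lambda]^{\le\kappa}$ and of size $u(\lambda)$. Every subset of ${}^\omega\lambda$ of size at most $\kappa$ is contained in ${}^\omega A$ for some $A\in P$. As $|{}^\omega A|\le\ks$, there is a cofinal family in $[{}^\omega A]^{\le\kappa}$ of size at most $u(\ks)$. Take the union of these families over all $A\in P$.
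\end{proof}
\end{lemma}

Covering numbers give an upper bound on the number of branches of a tree.

\begin{lemma}\label{counting}
Let $\lambda>\kappa$, and let $T$ be a tree of height at most $\kappa$ with at most $\lambda$ nodes. Then $T$ has at most $u(\lambda)\cdot\Ded(\kappa)$ branches.
\begin{proof}
Let $P$ be cofinal in $[T]^{\le\kappa}$ and of size at most $u(\lambda)$. Each branch of $T$ is contained in some $A\in P$, and it is then a branch of $A$ with the induced order. By theorem \ref{trees}, each $A$ has at most $\Ded(\kappa)$ branches.
\end{proof}
\end{lemma}

Next we state the two facts from pcf theory that we use. Call $\mu$ \emph{$\kappa$-singular} if
\[\aleph_1\le\cf(\mu)\le\kappa<\mu.\]
For such $\mu$, let $\pp^*(\mu)$ be the supremum of the true cofinalities of the reduced products $\prod\mathfrak a/J$ that have one. Here $\mathfrak a$ ranges over the unbounded subsets of $\mu$ consisting of at most $\kappa$ regular cardinals, and $J$ ranges over the proper countably complete ideals on $\mathfrak a$ that contain the bounded subsets. In the notation of \cite{Shelah},
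\[c(\lambda)=\cov(\lambda,\kappa^+,\kappa^+,\aleph_1)\qquad\text{and}\qquad\pp^*(\mu)=\pp_{\Gamma(\kappa^+,\aleph_1)}(\mu).\]

\begin{theorem}[Shelah {\cite[Chapter II, 5.4 and 2.3]{Shelah}}]\label{pcf}
Let $\kappa$ be uncountable.
\begin{enumerate}
\item (cov vs.\ pp) For $\lambda>\kappa$,
\[c(\lambda)=\lambda+\sup\{\pp^*(\mu)\mid\mu\le\lambda\text{ and $\mu$ is $\kappa$-singular}\}.\]
\item (Inverse monotonicity) If $\mu$ and $\mu'$ are $\kappa$-singular and $\mu<\mu'\le\pp^*(\mu)$, then $\pp^*(\mu')\le\pp^*(\mu)$.
\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{twosteps} depend on theorem \ref{pcf} only through the following consequence.

\begin{corollary}\label{cidem}
$c(c(\lambda))=c(\lambda)$ for all $\lambda>\kappa$.
\begin{proof}
We may assume that $c(\lambda)>\lambda$. Then $\kappa$ is uncountable, because for $\kappa=\aleph_0$ the singletons show that $c(\lambda)=\lambda$. By theorem \ref{pcf}(1), there is a least $\kappa$-singular $\mu\le\lambda$ with $\pp^*(\mu)>\lambda$.

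Every $\kappa$-singular $\mu'\le\pp^*(\mu)$ satisfies $\pp^*(\mu')\le\pp^*(\mu)$. For $\mu'<\mu$ this follows from the choice of $\mu$, and for $\mu'>\mu$ it is theorem \ref{pcf}(2). So theorem \ref{pcf}(1) gives both $c(\lambda)=\pp^*(\mu)$ and $c(\pp^*(\mu))=\pp^*(\mu)$.
\end{proof}
\end{corollary}

The function $c$ does not see singular cardinals of countable cofinality, and theorem \ref{pcf}(1) is not available for $u$. This is why we work with $\uh$. It accounts for all cofinalities up to $\kappa$, and above $\ks$ it is still idempotent.

\begin{lemma}\label{uidem}
If $\lambda\ge\ks$, then $u(\uh(\lambda))=\uh(\uh(\lambda))=\uh(\lambda)$.
\begin{proof}
By lemma \ref{basiccov}(a) and (d), and by corollary \ref{cidem},
\[u(\uh(\lambda))=u\bigl(c(\lambda)^{\aleph_0}\bigr)\le u(c(\lambda))\cdot u(\ks)\le c(c(\lambda))^{\aleph_0}\cdot u(\lambda)=\uh(\lambda).\]
The reverse inequality is part of lemma \ref{basiccov}(a). Now raise both sides to the power $\aleph_0$.
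\end{proof}
\end{lemma}

\section{Powers of the form $\lambda^\kappa$, when $\lambda^{\aleph_0}=\lambda$}\label{closed}

We begin with a special case of theorem \ref{main}.

\begin{theorem}\label{mainclosed}
If $\lambda\ge\Ded(\kappa)$ and $\lambda^{\aleph_0}=\lambda$, then $D(\lambda,\lambda^\kappa,\theta)$ holds for some regular $\theta\le\kappa$.
\end{theorem}

The proof has two independent halves.
\begin{itemize}
\item The hypothesis $\lambda\ge\Ded(\kappa)$ implies that $\uh(\lambda)=\lambda^\kappa$. The continuum function may jump many times below $\kappa$, but by lemma \ref{uidem} it never gets past $\uh(\lambda)$.
\item The hypothesis $\lambda^{\aleph_0}=\lambda$ allows us to arrange a cofinal family as the set of branches of a small tree.
\end{itemize}

\begin{lemma}\label{uispower}
If $\lambda\ge\Ded(\kappa)$, then $\uh(\lambda)=\lambda^\kappa$.
\begin{proof}
By observation \ref{basicded}(b), $\lambda\ge\ks$, so lemma \ref{uidem} applies. We show by induction on $\theta\le\kappa$ that $2^\theta\le\uh(\lambda)$.

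By the inductive hypothesis, the tree ${}^{<\theta}2$ has at most $\uh(\lambda)$ nodes. It has height $\theta$ and $2^\theta$ branches. So lemmas \ref{counting} and \ref{uidem} give
\[2^\theta\le u(\uh(\lambda))\cdot\Ded(\kappa)=\uh(\lambda).\]

In particular $2^\kappa\le\uh(\lambda)$. Now lemma \ref{basiccov}(a) gives
\[\uh(\lambda)\le\lambda^\kappa\le u(\lambda)\cdot2^\kappa\le\uh(\lambda).\qedhere\]
\end{proof}
\end{lemma}

The next lemma is the main construction. We need a cofinal family whose members have few initial segments. We obtain it by closing off in $\omega$ steps, in the manner of Shelah's strong covering arguments \cite{Shelah}.

\begin{lemma}\label{construction}
Assume that $\lambda^{\aleph_0}=\lambda$, that $\theta=\cf(\mu)\le\kappa<\mu\le\lambda$, and that $u(\rho)\le\lambda$ whenever $\kappa<\rho<\mu$. Then there is a tree of height $\theta$ with at most $\lambda$ nodes and at least $\uh(\mu)$ cofinal branches.
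\begin{proof}
Fix an increasing sequence $(\mu_i\mid i<\theta)$ of cardinals above $\kappa$ with supremum $\mu$. For each $i$, let $P_i$ be cofinal in $[\mu_i]^{\le\kappa}$ and of size at most $\lambda$. Since $\lambda^{\aleph_0}=\lambda$, we may assume that $P_i$ is closed under countable unions. Let
\[\mathcal B=\{B\subseteq\mu\mid B\cap\mu_i\in P_i\text{ for all }i<\theta\}.\]
As $\theta\le\kappa$, every member of $\mathcal B$ has size at most $\kappa$.

We claim that $\mathcal B$ is cofinal in $[\mu]^{\le\kappa}$. Let $X_0\in[\mu]^{\le\kappa}$. Given $X_n\in[\mu]^{\le\kappa}$, choose for each $i<\theta$ a set $A_{i,n}\in P_i$ that contains $X_n\cap\mu_i$, and let
\[X_{n+1}=\bigcup_{i<\theta}A_{i,n}.\]
Then $|X_{n+1}|\le\kappa$, and for all $i$ and $n$,
\[X_n\cap\mu_i\subseteq A_{i,n}\subseteq X_{n+1}\cap\mu_i.\]
Let $B=\bigcup_nX_n$. It follows that $B\cap\mu_i=\bigcup_nA_{i,n}\in P_i$ for every $i<\theta$. So $X_0\subseteq B\in\mathcal B$. This proves the claim, and therefore $|\mathcal B|\ge u(\mu)$.

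Now let $T$ consist of all pairs
\[\bigl(i,(B_n\cap\mu_i\mid n<\omega)\bigr),\quad\text{where $i<\theta$ and }(B_n\mid n<\omega)\in{}^\omega\mathcal B.\]
Put $(i,(A_n)_n)$ below $(j,(A'_n)_n)$ if $i<j$ and $A_n=A'_n\cap\mu_i$ for all $n$. A node with first coordinate $j$ has exactly one predecessor with first coordinate $i$ for each $i<j$. So $T$ is a tree of height $\theta$. Its $i$-th level has size at most $|P_i|^{\aleph_0}\le\lambda$, and hence $|T|\le\lambda$.

Every sequence in ${}^\omega\mathcal B$ determines a cofinal branch of $T$. The sequence can be recovered from the branch by taking unions. So $T$ has at least $|\mathcal B|^{\aleph_0}\ge\uh(\mu)$ cofinal branches.
\end{proof}
\end{lemma}

\begin{lemma}\label{closedtree}
If $\lambda>\kappa$ and $\lambda^{\aleph_0}=\lambda$, then $D(\lambda,\uh(\lambda),\theta)$ holds for some regular $\theta\le\kappa$.
\begin{proof}
If $u(\lambda)=\lambda$, then $\uh(\lambda)=\lambda$ and the tree ${}^{<\omega}\lambda$ works.

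Otherwise, let $\mu$ be least such that $\kappa<\mu\le\lambda$ and $u(\mu)>\lambda$. By lemma \ref{basiccov}(b), $\cf(\mu)\le\kappa$. So lemma \ref{construction} gives a tree of height $\cf(\mu)$ with at most $\lambda$ nodes and at least $\uh(\mu)$ cofinal branches.

It remains to see that $\uh(\lambda)\le\uh(\mu)$. We have $c(\mu)>\lambda$, since otherwise
\[u(\mu)\le c(\mu)^{\aleph_0}\le\lambda^{\aleph_0}=\lambda.\]
By corollary \ref{cidem}, $c(\lambda)\le c(c(\mu))=c(\mu)$. Raising to the power $\aleph_0$ gives $\uh(\lambda)\le\uh(\mu)$.
\end{proof}
\end{lemma}

Theorem \ref{mainclosed} follows from lemmas \ref{uispower} and \ref{closedtree}.

\section{Powers of the form $\lambda^\kappa$ in general}\label{general}

We cannot assume that $\Ded(\kappa)^{\aleph_0}=\Ded(\kappa)$, because this fails in the model of \cite{CKS}. Replacing $\lambda$ by $\lambda^{\aleph_0}$ would cost one more completion. So we move down instead, to the least cardinal with the same value of $\uh$.

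\begin{theorem}\label{generaltree}
If $\lambda\ge\ks$, then $D(\lambda,\uh(\lambda),\theta)$ holds for some regular $\theta\le\kappa$.
\begin{proof}
Let $\nu$ be least such that $\ks\le\nu\le\lambda$ and $\uh(\nu)\ge\lambda$. By lemma \ref{uidem},
\[\uh(\nu)\le\uh(\lambda)\le\uh(\uh(\nu))=\uh(\nu).\]
So it suffices to find a tree of regular height $\theta\le\kappa$ with at most $\nu$ nodes and at least $\uh(\nu)$ cofinal branches. If $\nu^{\aleph_0}=\nu$, lemma \ref{closedtree} provides one.

Assume that $\nu^{\aleph_0}>\nu$. Then $\nu>\ks$. We claim that
\begin{equation}\label{below}
\uh(\rho)<\nu\quad\text{whenever }\kappa<\rho<\nu.
\end{equation}
By monotonicity we may take $\rho\ge\ks$. If $\uh(\rho)\ge\nu$, then lemma \ref{uidem} gives
\[\uh(\rho)=\uh(\uh(\rho))\ge\uh(\nu)\ge\lambda,\]
which contradicts the choice of $\nu$. This proves \eqref{below}.

In particular, $\rho^{\aleph_0}<\nu$ for all $\rho<\nu$. Since $\nu^{\aleph_0}>\nu$, it follows that $\cf(\nu)=\omega$. By \eqref{below} and lemma \ref{basiccov}(c), $u(\nu)\le\nu^{\aleph_0}$. Therefore $\uh(\nu)=\nu^{\aleph_0}$, and the tree ${}^{<\omega}\nu$ works.
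\end{proof}
\end{theorem}

\begin{proof}[Proof of theorem \ref{main}]
Let $\lambda\ge\Ded(\kappa)$. Then $\lambda\ge\ks$, and $\uh(\lambda)=\lambda^\kappa$ by lemma \ref{uispower}. So theorem \ref{generaltree} gives a tree of regular height $\theta\le\kappa$ with at most $\lambda$ nodes and at least $\lambda^\kappa$ cofinal branches. Together with theorem \ref{trees}, this proves (1).

Applying lemma \ref{counting} to the same tree, we get
\[\lambda^\kappa\le u(\lambda)\cdot\Ded(\kappa)=u(\lambda)\le\lambda^\kappa,\]
which is (2). The formula for $2^\kappa$ follows, because $\Ded(\kappa)^\kappa=2^\kappa$.
\end{proof}

Taking $\lambda=\Ded(\kappa)$ already gives $2^\kappa\le\Ded(\Ded(\kappa))$. Theorem \ref{twosteps} says a little more, since the supremum that defines $\Ded(\kappa)$ is not assumed to be attained.

\begin{proof}[Proof of theorem \ref{twosteps}]
Let $\lambda=\Ded(\kappa)$. If $D(\kappa,\lambda)$ holds, take $\nu=\lambda$ and use theorem \ref{main}.

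Assume that $D(\kappa,\lambda)$ fails. By observation \ref{basicded}, $\lambda>\ks$ and $\cf(\lambda)>\kappa$, and it is enough to find $\nu$ with $\kappa\le\nu<\lambda$ and $D(\nu,2^\kappa)$.

\emph{Case 1.} There is some $\nu$ with $\ks\le\nu<\lambda$ and $\uh(\nu)\ge\lambda$. By lemmas \ref{uidem} and \ref{uispower}, $\uh(\nu)=\uh(\lambda)=2^\kappa$. So $D(\nu,2^\kappa)$ holds by theorem \ref{generaltree}.

\emph{Case 2.} There is no such $\nu$. Then $u(\lambda)=\lambda$ by lemma \ref{basiccov}(b), so $2^\kappa=\lambda$ by theorem \ref{main}. Let $\theta\le\kappa$ be least with $2^\theta=\lambda$, and let $\nu=\kappa+2^{<\theta}$. Since $\cf(\lambda)>\kappa$, we have $\nu<\lambda$. The tree ${}^{<\theta}2$ witnesses $D(\nu,2^\kappa)$.
\end{proof}

We record two consequences. The first says that any unstable theory recovers the powerset function.

\begin{corollary}
Let $T$ be a countable complete unstable theory, and let $g_T(\kappa)$ be the supremum of the numbers of $1$-types over models of $T$ of size $\kappa$. Then
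\[2^\kappa=\cf\bigl([g_T(\kappa)]^{\le\kappa},\subseteq\bigr)\le g_T(g_T(\kappa)).\]
\begin{proof}
By \cite{Keisler}, $\Ded(\rho)\le g_T(\rho)\le2^\rho$ for all $\rho$. Apply theorem \ref{main} to $\lambda=g_T(\kappa)$.
\end{proof}
\end{corollary}

\begin{corollary}
If $\Ded(\kappa)^{\aleph_0}<2^\kappa$, then there is a $\kappa$-singular $\mu\le\Ded(\kappa)$ with $\pp^*(\mu)>\Ded(\kappa)^{\aleph_0}$. In particular, if $\Ded(\kappa)<\kappa^{+\omega_1}$, then $2^\kappa=\Ded(\kappa)^{\aleph_0}$.
\begin{proof}
Let $\lambda=\Ded(\kappa)$. By lemma \ref{uispower}, $2^\kappa=c(\lambda)^{\aleph_0}$. So if $\lambda^{\aleph_0}<2^\kappa$, then $c(\lambda)>\lambda^{\aleph_0}$. In that case $\kappa$ is uncountable and theorem \ref{pcf}(1) provides $\mu$. Finally, there is no $\kappa$-singular cardinal below $\kappa^{+\omega_1}$.
\end{proof}
\end{corollary}

\section{The values of $\Ded(\kappa)$}\label{valuessection}

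We use Shelah's Strong Hypothesis in its covering form:
\begin{equation}\tag{SSH}
\cf([\rho]^{\le\sigma},\subseteq)\le\rho^+\quad\text{for all }\sigma<\rho.
\end{equation}
By lemma \ref{basiccov}(b), it implies that $\cf([\rho]^{\le\sigma},\subseteq)=\rho$ whenever $\cf(\rho)>\sigma$. It follows from GCH and is preserved by c.c.c.\ forcing.

It also holds if there is no inner model with a measurable cardinal. In that case, by Dodd and Jensen \cite{DJ}, there is an inner model $K$ of GCH such that every uncountable set of ordinals is contained in a set in $K$ of the same size. This gives SSH for uncountable $\sigma$. The case $\sigma=\aleph_0$ then follows, because $\cf([\omega_1]^{\le\aleph_0},\subseteq)=\aleph_1$.

The next theorem shows that, under SSH, the patterns found in \cite{Mitchell} and \cite{CKS} are the only ways for $\Ded(\kappa)$ to fall short of $2^\kappa$.

\begin{theorem}\label{values}
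Assume SSH and let $\lambda=\Ded(\kappa)$.
\begin{enumerate}
\item If $\cf(\lambda)>\kappa$, then $\lambda=2^\kappa$.
\item If $\omega<\cf(\lambda)\le\kappa$, then $\lambda^{\aleph_0}=\lambda$ and $2^\kappa=\lambda^+$.
\item If $\cf(\lambda)=\omega$, then $\lambda^{\aleph_0}=2^\kappa=\lambda^+$ and $\cf(\kappa)=\omega$.
\end{enumerate}
\begin{proof}
By theorem \ref{main}, $2^\kappa=u(\lambda)$. This gives (1). If $\cf(\lambda)\le\kappa$, then $2^\kappa\neq\lambda$ by K\"onig's theorem, and so $2^\kappa=\lambda^+$. If $\cf(\lambda)>\omega$, then
\[\lambda^{\aleph_0}\le\cf([\lambda]^{\le\aleph_0},\subseteq)\cdot2^{\aleph_0}=\lambda.\]
If $\cf(\lambda)=\omega$, then $\lambda<\lambda^{\aleph_0}\le2^\kappa$. It remains to prove the last assertion of (3).

Suppose that $\cf(\lambda)=\omega$ and $\cf(\kappa)>\omega$. Since $\ks\le\lambda$ and $\ks$ has uncountable cofinality, $\ks<\lambda$. Hence $u(\ks)\le\ks^+<\lambda$. By lemma \ref{counting}, a tree of height at most $\kappa$ with at most $\ks$ nodes has at most $\lambda$ branches. We will construct one with more.

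Fix an increasing sequence of regular cardinals $\lambda_n>\ks$ with supremum $\lambda$. For each $n$, take a tree with at most $\kappa$ nodes and at least $\lambda_n$ branches. Its branches have order types below $\kappa^+$, so $\lambda_n$ of them have the same order type $\delta$. At most $\kappa^{\aleph_0}$ branches have a countable cofinal subset, so $\theta_n=\cf(\delta)$ is uncountable. Keep only the levels in a cofinal subset of $\delta$ of order type $\theta_n$. The result is a tree $T_n$ of height $\theta_n\le\kappa$, with at most $\kappa$ nodes and at least $\lambda_n$ cofinal branches. Passing to a subsequence, we may assume that $(\theta_n)_n$ is constant or strictly increasing.

Let $U$ be a non-principal ultrafilter on $\omega$, and let $\tau$ be the cofinality of $\prod_n\theta_n/U$. We claim that $\tau\le\kappa$. If the $\theta_n$ are all equal, then the constant functions are cofinal and $\tau=\theta_0$. Otherwise let $\nu=\sup_n\theta_n$. As $\cf(\kappa)>\omega$, we have $\nu<\kappa$. When $X$ ranges over a cofinal subset of $[\nu]^{\le\aleph_0}$, the functions $n\mapsto\sup(X\cap\theta_n)$ are cofinal in $\prod_n\theta_n$. So $\tau\le\nu^+\le\kappa$ by SSH.

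Fix a strictly increasing cofinal sequence $(g_i\mid i<\tau)$ in $\prod_n\theta_n/U$. Let the $i$-th level of $T$ consist of the $U$-classes of sequences $(t_n)_n$ in which $t_n$ lies on level $g_i(n)$ of $T_n$. With the order of the ultraproduct, $T$ is a tree of height $\tau$ with at most $\kappa^{\aleph_0}\le\ks$ nodes.

Every sequence $b=(b_n)_n$, where $b_n$ is a cofinal branch of $T_n$, determines a cofinal branch of $T$. Suppose that $b_n\ne b'_n$ for $U$-almost all $n$. The levels at which $b_n$ and $b'_n$ separate are bounded modulo $U$ by some $g_i$. So $b$ and $b'$ determine different branches of $T$.

Finally, let $(b^\alpha\mid\alpha<\lambda)$ be any list of such sequences. For $n>0$, choose a cofinal branch $b_n$ of $T_n$ outside $\{b^\alpha_n\mid\alpha<\lambda_{n-1}\}$, and choose $b_0$ arbitrarily. Then $b$ differs from each $b^\alpha$ at all but finitely many coordinates. So $T$ has more than $\lambda$ branches, a contradiction.
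\end{proof}
\end{theorem}

\begin{corollary}
Each of the following implies that there is an inner model with a measurable cardinal:
\begin{itemize}
\item $\Ded(\kappa)<\Ded(\kappa)^{\aleph_0}<2^\kappa$ for some $\kappa$;
\item $\Ded(\kappa)^+<2^\kappa$ for some $\kappa$;
\item $\Ded(\kappa)<\Ded(\kappa)^{\aleph_0}$ for some $\kappa$ of uncountable cofinality.
\end{itemize}
\end{corollary}

To see that our results are sharp, we need only Mitchell's argument. We include it for the reader's convenience.

\begin{theorem}[after Mitchell \cite{Mitchell}]\label{cohen}
Assume that $\lambda^{\aleph_0}=\lambda$ and $2^\rho\le\lambda$ in $V$, and let $G$ add $\lambda$ Cohen reals. Then in $V[G]$ we have $\Ded(\rho)=\lambda$ and $2^\rho=(\lambda^\rho)^V$.
\begin{proof}
Cardinals are preserved, and counting names shows that $2^{\aleph_0}=\rho^{\aleph_0}=\lambda$ and $2^\rho=(\lambda^\rho)^V$ in $V[G]$. In particular $\Ded(\rho)\ge\lambda$.

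Let $T\in V[G]$ be a tree on a subset of $\rho$. At most $\rho^{\aleph_0}=\lambda$ branches of $T$ have a countable cofinal subset. The tree $T$ belongs to an intermediate model $W$ generated by at most $\rho$ of the Cohen reals, and $W$ satisfies $2^\rho\le\lambda$. So it suffices to show that Cohen forcing over $W$ adds no branch of uncountable cofinality to $T$.

Work in $W$. Let $p$ force that $\dot b$ is a branch of order type $\delta$, where $\theta=\cf(\delta)>\omega$. Choose an increasing cofinal sequence $(\alpha_i\mid i<\theta)$ in $\delta$, and conditions $p_i\le p$ forcing that some $t_i$ is the node of $\dot b$ on level $\alpha_i$. By the $\Delta$-system lemma, we may assume that any two $p_i$ are compatible and have the same intersection $r\le p$.

Every extension of $r$ is compatible with all but finitely many $p_i$. So $r$ forces that $t_i\in\dot b$ for unboundedly many $i$. The $t_i$ are pairwise comparable, so $r$ forces that $\dot b$ is their downward closure, which is in $W$.
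\end{proof}
\end{theorem}

Notes:
\begin{enumerate}
\item Start from GCH and take $\lambda=\aleph_{\omega_1}$. In the extension, $\Ded(\aleph_1)=\aleph_{\omega_1}<2^{\aleph_1}$. So one completion does not suffice in theorem \ref{twosteps}.
\item In the same model, every $\rho$ with $\aleph_1<\rho<\Ded(\aleph_1)$ satisfies $\Ded(\rho)<\rho^{\aleph_1}$ and $\cf([\rho]^{\le\aleph_1},\subseteq)\le\rho^+<\rho^{\aleph_1}$. So both conclusions of theorem \ref{main} can fail at every cardinal strictly between $\kappa$ and $\Ded(\kappa)$.
\item Over a model of GCH, theorem \ref{cohen} realizes any $\lambda>\kappa$ of uncountable cofinality as $\Ded(\kappa)$, and SSH is preserved. So for $\kappa$ of uncountable cofinality, theorem \ref{values} lists exactly the possible values of the pair $(\Ded(\kappa),2^\kappa)$ under SSH. Case (3) of that theorem occurs in \cite{CKS}.
\item Theorem \ref{values} needs its hypothesis. By Magidor \cite{Magidor}, it is consistent relative to large cardinals that some strong limit $\lambda$ of cofinality $\omega_1$ satisfies $2^\lambda>\lambda^+$. Then $\lambda^{\aleph_1}=2^\lambda$, and theorem \ref{cohen} gives a model of $\Ded(\aleph_1)^+<2^{\aleph_1}$.
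\end{enumerate}

Two questions are left. By theorem \ref{values}, a positive answer to either one requires a failure of SSH.

\begin{open}
Is $\Ded(\kappa)<\Ded(\kappa)^{\aleph_0}<2^\kappa$ consistent relative to large cardinals?
\end{open}

\begin{open}
Is $\Ded(\aleph_1)<\Ded(\aleph_1)^{\aleph_0}$ consistent relative to large cardinals?
\end{open}

\end{document}
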